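\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\jx}{\langle x\rangle}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Steady states of the Gierer-Meinhardt system in $\R^N$ by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ghergu's theorem on positive solutions of
$$
\begin{cases}
\displaystyle -\Delta u+\lambda u=\frac{u^p}{v^q}+\rho(x) &\quad\mbox{ in }\R^N,\\[0.1in]
\displaystyle -\Delta v+\mu v=\frac{u^m}{v^s} &\quad\mbox{ in }\R^N,
\end{cases}
$$
that vanish at infinity, where $p,q,m,s,\lambda,\mu>0$. Exponentially decaying solutions are obtained from one application of the contraction principle, directly in the whole space. No auxiliary singular problem, approximation on balls or compactness is needed. The nonexistence statements follow from inspecting points of maximum, and one of them is obtained under a weaker condition on $\mu/\lambda$.
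\end{abstract}

\noindent{\bf Keywords:} Gierer-Meinhardt system; exponential decay; contraction principle; maximum principle

\medskip

\noindent{\bf 2020 AMS MSC:} 35J47, 35B09, 35B50, 35B53

\section{Introduction and the main result}

The activator-inhibitor model of Gierer and Meinhardt \cite{GM72} is one of the standard realisations of Turing's theory of pattern formation \cite{T52}. It involves an activator $u$, which stimulates its own production and that of an inhibitor $v$, while $v$ slows down the production of $u$. In the whole space, the steady states that vanish at infinity are described by
\begin{equation}\label{GM}
\begin{cases}
\displaystyle -\Delta u+\lambda u=\frac{u^p}{v^q}+\rho(x) &\quad\mbox{ in }\R^N,\\[0.1in]
\displaystyle -\Delta v+\mu v=\frac{u^m}{v^s} &\quad\mbox{ in }\R^N,\\[0.1in]
u(x),v(x)\to 0\mbox{ as }|x|\to\infty.
\end{cases}
\end{equation}
Here $N\geq 1$, $p,q,m,s,\lambda,\mu>0$ and the source $\rho\in C(\R^N)$ is nonnegative. Unless stated otherwise, a positive solution is a classical one, that is, $u,v\in C^2(\R^N)$ and $u,v>0$. When $p>1$, the balance between inhibition and self-activation is measured by
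$$
\sigma=\frac{mq}{(p-1)(s+1)}.
$$

For $\rho\equiv 0$ and $(p,q,m,s)=(2,1,2,0)$, concentrating solutions were constructed in $\R^2$ by del Pino, Kowalczyk and Wei \cite{DKW03} and in $\R^3$ by Kolokolnikov, Wei and Yang \cite{KWY13}. General exponents were treated for $N\geq 3$ by Ghergu \cite{G23}, whose main theorem \cite[Theorem 1.1]{G23} shows that $\sigma=1$ is a threshold for exponential decay. The existence part of that theorem is proved in several stages. The singular equation $-\Delta v+\mu v=\psi(x)v^{-s}$ is first solved by sub and supersolutions on expanding balls. Its solution operator is used to build a map for the system, Schauder's theorem is applied on each ball, and a diagonal argument leads back to $\R^N$. The same scheme is followed for exterior domains in \cite{GMc24} and for nonlocal reaction terms in \cite{GKM25}.

The purpose of this note is to prove \cite[Theorem 1.1]{G23} without any of these stages. The results of \cite{G23} for $\lambda=\mu=0$ are not discussed.

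For positive continuous functions on $\R^N$, we write $f\simeq g$ if $f/g$ and $g/f$ are bounded. Exponential decay of $f$ means that $f\simeq e^{-a|x|}$ for some $a>0$. We shall also refer to the condition
$$
(R)\qquad \mbox{near each point of $\R^N$, $\rho$ is the Laplacian of a $C^2$ function,}
$$
which holds whenever $\rho$ is locally H\"older continuous.

\begin{theorem}\label{th1}
Let $\lambda,\mu>0$.
\begin{enumerate}
\item[{\rm (i)}] For $0<p\leq 1$ there is no positive solution of \eqref{GM}.

\item[{\rm (ii)}] For $p>1$, $\sigma>1$ and $\mu>\big(\frac{p-1}{q}\big)^2\lambda$ there is no positive solution of \eqref{GM} in which $u$ decays exponentially.

\item[{\rm (iii)}] Let $p>1\geq\sigma$, $\rho>0$ and $\rho\simeq e^{-a|x|}$ with $a>0$. There are $C_1,C_2>0$, depending only on $N,p,q,m,s$ and $\rho$, such that whenever
\begin{equation}\label{range}
C_1\leq\mu\leq C_2\lambda^{\gamma},\qquad \gamma:=\frac{p(s+1)}{q}-m,
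\end{equation}
the system \eqref{GM} is satisfied in the sense of distributions by positive functions $u\in C^1(\R^N)$, $v\in C^2(\R^N)$ with
$$
u\simeq e^{-a|x|}\quad\mbox{ and }\quad v\simeq e^{-\frac{am}{s+1}|x|}.
$$
This solution is classical if $(R)$ holds. If $(R)$ fails, then \eqref{GM} has no classical positive solution at all.
\end{enumerate}
\end{theorem}

The statement differs from that of \cite{G23} in two respects, apart from allowing $N=1,2$. First, part (ii) is proved there for $\mu>\big(\frac{m}{s+1}\big)^2\lambda$. Since $\frac{m}{s+1}=\sigma\frac{p-1}{q}$, the threshold above is lower by the factor $\sigma^2>1$. Second, classical solutions are asserted in \cite{G23} for a merely continuous $\rho$. This needs a small correction, because a continuous $\rho$ may violate $(R)$; see Remark \ref{rem}. Part (iii) covers every continuous $\rho$ considered there, and gives a classical solution in all cases where one can exist.

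The idea behind (iii) is as follows. After rescaling, $\lambda$ and $\mu$ multiply the term $u^p/v^q$ by a single factor $\varepsilon$, and the upper bound in \eqref{range} says exactly that $\varepsilon$ is small. The second equation has no small parameter. However, if a large multiple $K$ of the unknown is added to both of its sides, the right-hand side has Lipschitz constant at most $K$, while the inverse of the left-hand side has norm at most $1/(K+\frac12)$. The two equations together therefore define a contraction.

The ingredients are known. The weights $W_c$ of Section 2, and the idea of trapping $u$ and $v$ between multiples of them, are taken from \cite{G23}. Adding a linear term to both sides is the usual device of monotone iteration \cite{A71,S72}. Lemma \ref{barta} is Barta's argument \cite{B37}, and is a pointwise variant of the eigenfunction test used for part (i) in \cite{G23}. No result of \cite{G23} is assumed.

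Section 2 contains the linear facts that we need, and Theorem \ref{th1} is proved in Section 3.

\section{Preliminary results}

\subsection{Exponential weights and the fundamental solution}

Put $\jx=\sqrt{1+|x|^2}$ and $W_c(x)=e^{-c\jx}$ for $c>0$. Then $W_c$ is a Schwartz function, $W_c\simeq e^{-c|x|}$ and
$$
\frac{\Delta W_c}{W_c}=c^2\Big(1-\frac{1}{\jx^2}\Big)-c\Big(\frac{N-1}{\jx}+\frac{1}{\jx^3}\Big).
$$
In particular,
\begin{equation}\label{W}
-Nc\leq\frac{\Delta W_c}{W_c}\leq c^2\quad\mbox{ in }\R^N\quad\mbox{ and }\quad\lim_{|x|\to\infty}\frac{\Delta W_c}{W_c}=c^2.
\end{equation}

For $\nu>0$, the function $\G_\nu(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-\nu t-|x|^2/(4t)}\,dt$ is positive and integrable, with Fourier transform $(\nu+|\xi|^2)^{-1}$. Convolution with $\G_\nu$ is thus the inverse of $\nu-\Delta$. Let $X$ be the space of bounded continuous functions on $\R^N$, with the supremum norm $\|\cdot\|$.

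\begin{lemma}\label{res}
Let $c>0$, $k\geq 0$ and $\nu\geq 2c(c+N)$. The formula
$$
Sh=S_{c,\nu,k}\,h:=\nu\,W_c^{-1}\big(\G_{(k+1)\nu}*(W_ch)\big)
$$
defines an order preserving linear operator $S:X\to X$ such that
\begin{equation}\label{Seq}
(k+1-\nu^{-1}\Delta)(W_c\,Sh)=W_c\,h\quad\mbox{ in }\mathcal D'(\R^N),
\end{equation}
\begin{equation}\label{Sest}
\frac{1}{k+\frac32}\leq S1\leq\frac{1}{k+\frac12}\quad\mbox{ and }\quad\|Sh\|\leq\frac{\|h\|}{k+\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $\nu\G_{(k+1)\nu}$ preserves order, maps $X$ into $X$ and inverts $k+1-\nu^{-1}\Delta$. This gives \eqref{Seq} and the continuity of $Sh$. By \eqref{W} we have $|\Delta W_c|\leq\frac{\nu}{2}W_c$, so
$$
\big(k+\tfrac12\big)W_c\leq(k+1-\nu^{-1}\Delta)W_c\leq\big(k+\tfrac32\big)W_c.
$$
Convolving with $\nu\G_{(k+1)\nu}$ and dividing by $W_c$ yields $(k+\frac12)S1\leq 1\leq(k+\frac32)S1$. Finally, $|Sh|\leq\|h\|\,S1$.
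\end{proof}

\subsection{Maximum principles and regularity}

\begin{lemma}\label{mp}
Let $\nu>0$ and let $z\in C^2(\R^N)$ vanish at infinity. If $-\Delta z+\nu z\leq 0$ at all points where $z>0$, then $z\leq 0$ in $\R^N$.
\end{lemma}

\begin{proof}
Otherwise $z$ attains a positive maximum, at which $-\Delta z+\nu z>0$.
\end{proof}

\begin{lemma}\label{barta}
If $u\in C^2(\R^N)$ is positive, then $-\Delta u\leq Nu$ at some point of each cube $y+(-\frac\pi2,\frac\pi2)^N$, $y\in\R^N$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\prod_{i=1}^N\cos(x_i-y_i)$. On the closed cube, $\varphi/u$ attains its maximum $t>0$ at an interior point. There $tu-\varphi$ has a local minimum equal to zero, so $-t\Delta u\leq-\Delta\varphi=N\varphi=Ntu$ at that point.
\end{proof}

Recall that the Newtonian potential of a bounded function on a ball is of class $C^1$, and is of class $C^2$ inside the ball if the function is locally H\"older continuous \cite[Lemmas 4.1 and 4.2]{GT}. By Weyl's lemma, a continuous function is therefore $C^1$ if its distributional Laplacian is continuous, and $C^2$ if this Laplacian is locally H\"older continuous.

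\begin{lemma}\label{reg}
Suppose that $u,v$ are positive, continuous and satisfy \eqref{GM} in the sense of distributions. Then $u\in C^1(\R^N)$ and $v\in C^2(\R^N)$. Moreover, $u\in C^2(\R^N)$ if and only if $(R)$ holds.
\end{lemma}

\begin{proof}
As $\Delta u$ and $\Delta v$ are continuous, $u,v\in C^1$. The equations then show that $\Delta v$ and $\Delta u+\rho$ are $C^1$. Hence $v\in C^2$, and on any ball $\Delta u+\rho=\Delta w$ for some $w\in C^2$. If $u\in C^2$, then $\rho=\Delta(w-u)$, which is $(R)$. Conversely, if $\rho=\Delta\zeta$ on a ball with $\zeta\in C^2$, then $u+\zeta-w$ is harmonic there, so $u\in C^2$.
\end{proof}

\begin{remark}\label{rem}
For $N\geq 2$, continuity does not imply $(R)$; the example is classical, compare \cite[Problem 4.9]{GT}. Near the origin, $z=x_1x_2\log\log(1/|x|)$ is $C^1$ and $\Delta z=O(1/\log(1/|x|))$ is continuous, but $\partial_1\partial_2z$ is unbounded. Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ near the origin. For small $\delta>0$, the source $\rho=W_a+\delta\chi\Delta z$ is positive, continuous and satisfies $\rho\simeq e^{-a|x|}$. If $\rho=\Delta\zeta$ near the origin with $\zeta\in C^2$, then $\zeta-\delta z$ is smooth there, which is impossible.
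\end{remark}

\section{Proof of Theorem \ref{th1}}

If $(u,v)$ is a positive solution of \eqref{GM}, then $-\Delta u\geq(u^{p-1}v^{-q}-\lambda)u$. By Lemma \ref{barta} it follows that
\begin{equation}\label{Q}
\liminf_{|x|\to\infty}\frac{u^{p-1}}{v^q}\leq\lambda+N.
\end{equation}
Both nonexistence statements are obtained by contradicting \eqref{Q}.

\medskip

\noindent (i) If $p\leq 1$, then $u,v\to 0$ forces $u^{p-1}v^{-q}\to\infty$ as $|x|\to\infty$.

\medskip

\noindent (ii) Suppose that $(u,v)$ is a positive solution with $u\simeq W_a$, $a>0$. We first check that $a\leq\sqrt\lambda$. If not, fix $c\in(\sqrt\lambda,a)$. By \eqref{W}, $-\Delta W_c+\lambda W_c\leq 0$ outside some ball, and on this ball $tW_c\leq u$ for a small $t>0$. Since $-\Delta u+\lambda u\geq 0$, Lemma \ref{mp} applied to $tW_c-u$ gives $u\geq tW_c$ in $\R^N$. This is incompatible with $u\simeq W_a$ and $c<a$.

The hypotheses on $\sigma$ and $\mu$ now allow us to choose $c$ with
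$$
\frac{a(p-1)}{q}<c<\min\Big\{\frac{am}{s+1},\sqrt\mu\Big\}.
$$
Then $u^m\leq(\mu-c^2)(tW_c)^{s+1}$ in $\R^N$ for a large $t>0$. At the points where $v>tW_c$ we find, using \eqref{W},
$$
-\Delta v+\mu v=\frac{u^m}{v^s}\leq(\mu-c^2)\,tW_c\leq(-\Delta+\mu)(tW_c).
$$
Lemma \ref{mp} yields $v\leq tW_c$ in $\R^N$. Consequently $u^{p-1}v^{-q}$ is bounded below by a positive multiple of $e^{(cq-a(p-1))\jx}$, which tends to infinity. This contradicts \eqref{Q}.

\medskip

\noindent (iii) Fix $0<\alpha\leq\beta$ with $\alpha W_a\leq\rho\leq\beta W_a$ in $\R^N$, and set
$$
b=\frac{am}{s+1},\qquad\kappa=p-1-\frac{mq}{s+1}=(p-1)(1-\sigma)\geq 0.
$$
Note that $\gamma=(s+1)(1+\kappa)/q>0$. We look for a solution in the form
\begin{equation}\label{ansatz}
u=\lambda^{-1}W_a\,f,\qquad v=(\lambda^m\mu)^{-\frac{1}{s+1}}W_b\,g.
\end{equation}
Since $ap-bq=a(1+\kappa)$ and $am-bs=b$, the two equations of \eqref{GM} become
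\begin{equation}\label{fg}
\begin{cases}
\displaystyle(1-\lambda^{-1}\Delta)(W_af)=\rho+\varepsilon\,W_a^{1+\kappa}f^pg^{-q},\\[0.08in]
\displaystyle(1-\mu^{-1}\Delta)(W_bg)=W_b\,f^mg^{-s},
\end{cases}
\qquad\varepsilon:=\big(\mu\lambda^{-\gamma}\big)^{\frac{q}{s+1}}.
\end{equation}
Consider the rectangle $D=[f_-,f_+]\times[g_-,g_+]\subset(0,\infty)^2$, where
\begin{equation}\label{box}
f_-=\tfrac23\alpha,\qquad f_+=2(\beta+1),\qquad g_-^{s+1}=\tfrac23f_-^m,\qquad g_+^{s+1}=2f_+^m.
\end{equation}
Let $K\geq 1$ be an upper bound on $D$ for $F(\xi,\eta):=\xi^p\eta^{-q}$ and for the absolute values of the first order partial derivatives of $F$ and of $\xi^m\eta^{-s}$. Then
\begin{equation}\label{H}
H(\xi,\eta):=K\eta+\xi^m\eta^{-s}\quad\mbox{ satisfies }\quad 0\leq\partial_\xi H\leq K,\quad 0\leq\partial_\eta H\leq K\quad\mbox{ on }D.
\end{equation}
Neither $D$ nor $K$ depends on $\lambda$ or $\mu$. We take
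$$
C_1=2b(b+N),\qquad C_2=\min\Big\{(8K^2)^{-\frac{s+1}{q}},\;C_1\big[2a(a+N)\big]^{-\gamma}\Big\},
$$
so that \eqref{range} implies
\begin{equation}\label{par}
\lambda\geq 2a(a+N),\qquad\mu\geq 2b(b+N),\qquad\varepsilon\leq\frac{1}{8K^2}.
\end{equation}
In particular, Lemma \ref{res} applies to $S_1=S_{a,\lambda,0}$ and $S_2=S_{b,\mu,K}$.

Let $\Sigma$ be the set of continuous maps $(f,g):\R^N\to D$. It is a nonempty closed subset of $X\times X$, which we equip with the norm $\|f\|+\|g\|$. Define $T=(T_1,T_2):\Sigma\to X\times X$ by
$$
T_1(f,g)=S_1\Big(\frac{\rho}{W_a}+\varepsilon W_a^\kappa F(f,g)\Big),\qquad T_2(f,g)=S_2\big(H(f,g)\big).
$$

\begin{lemma}\label{contr}
$T$ maps $\Sigma$ into itself and is a contraction.
\end{lemma}

\begin{proof}
Let $(f,g)\in\Sigma$. Since $W_a^\kappa\leq 1$ and $\varepsilon K\leq 1$, the argument of $S_1$ lies between $\alpha$ and $\beta+1$. By \eqref{H} and \eqref{box}, the argument of $S_2$ lies between
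$$
H(f_-,g_-)=\big(K+\tfrac32\big)g_-\quad\mbox{ and }\quad H(f_+,g_+)=\big(K+\tfrac12\big)g_+.
$$
Hence \eqref{Sest} gives $f_-\leq T_1(f,g)\leq f_+$ and $g_-\leq T_2(f,g)\leq g_+$.

Now let $(f,g),(\tilde f,\tilde g)\in\Sigma$ be at distance $d$. By the mean value theorem on $D$, both $\|F(f,g)-F(\tilde f,\tilde g)\|$ and $\|H(f,g)-H(\tilde f,\tilde g)\|$ are at most $Kd$. By \eqref{Sest} and \eqref{par}, the distance between $T(f,g)$ and $T(\tilde f,\tilde g)$ is at most
$$
\Big(2\varepsilon K+\frac{K}{K+\frac12}\Big)d\leq\Big(1-\frac{1}{2K+1}+\frac{1}{4K}\Big)d.
$$
The last factor is smaller than $1$ because $K\geq 1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1} completed.} By the contraction principle, $T$ has a fixed point $(f,g)\in\Sigma$. We apply \eqref{Seq} to $S_1$ and $S_2$, and cancel $KW_bg$ from both sides of the second identity. This gives \eqref{fg}. Thus \eqref{ansatz} defines a positive continuous solution of \eqref{GM} in the sense of distributions, with $u\simeq W_a$ and $v\simeq W_b$. By Lemma \ref{reg}, $u\in C^1(\R^N)$, $v\in C^2(\R^N)$, and the solution is classical if $(R)$ holds. The same lemma, applied to an arbitrary classical positive solution, shows that none exists if $(R)$ fails.
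\qed

\end{document}
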